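\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{Breakdown of Dynamical Scaling in the Swift-Hohenberg Equation at Any Finite Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the structure factor of the 2D Swift-Hohenberg equation after a quench with noise of strength $F$. Simulations found a scaling form in which the height and the inverse width $L$ of the peak both grow as $t^{1/4}$. We prove that this behavior must end, for every $F>0$, every quench depth and every initial state. The weight in a ring of width $\delta$ is at most $C(\delta+p)^{cF}$ in an infinite system, where $p$ is the free energy density released during the last unit of time. Hence the scaling form cannot persist with any diverging $L$, even a logarithmic one, and it fails by lengths and times $\exp[O(1/F)]$. If the height and the inverse width grow as powers of time, their exponents must differ. No phase equation or model of the defects is used.
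\end{abstract}

Classification: PACS: 47.54.+r; 05.40.+j

Keywords: scaling, pattern formation, thermal noise.

\section{Introduction}

Convection rolls, block copolymer films and other striped systems order very slowly after a sudden quench \cite{ch}. Patches of differently oriented stripes appear first and then grow at each other's expense. The standard model of this process is the Swift-Hohenberg equation \cite{sh},
\begin{equation}\label{sh}
\partial_t\psi=\epsilon\psi+g\psi^2-\psi^3-(1+\Delta)^2\psi+\eta ,
\end{equation}
where $\epsilon$ is the depth of the quench and $\eta$ is Gaussian noise with $\av{\eta(x,t)\eta(x',t')}=F\delta(x-x')\delta(t-t')$. The usual model has $g=0$. We keep the quadratic term, which favors hexagons, because it requires no extra work.

The structure factor is peaked on a ring $|k|=k_0\approx1$. Elder, Vi\~nals and Grant \cite{evg}, and then Hou, Sasa and Goldenfeld \cite{hsg}, found at $\epsilon=0.25$ that its angular average collapses near the peak onto
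\begin{equation}\label{scaling}
S(k,t)=L\,f\big(L(k-k_0)\big),\qquad L\sim S(k_0)\sim t^{\phi_L}.
\end{equation}
The exponent is $1/5$ without noise (see also \cite{cm}) and $1/4$ with noise. Later simulations closer to onset found domain growth exponents near $1/3$ \cite{bv1,qm}. Boyer and Vi\~nals \cite{bv2} attributed the smaller values to the pinning of grain boundaries, and argued that with noise the domains eventually grow logarithmically.

Whether (\ref{scaling}) can last in the presence of noise has remained a matter of approximate theory. Toner and Nelson \cite{tn}, starting from harmonic elasticity with dislocations, predicted that stripes in equilibrium have only short-range translational order. The simulations of \cite{evg}, however, showed translational order growing up to the latest times, and did not determine the final state. The rigorous Mermin-Wagner results on positional order concern Gibbs states of particles \cite{mermin,fp,rich}. They say nothing about a finite time after a quench. Moreover, (\ref{scaling}) leads to a sharp ring, which need not contain any Bragg peak. Power-law bounds, in the manner of McBryan and Spencer \cite{ms}, are classical for internal symmetries in equilibrium.

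Here we prove a power-law bound on the ring directly from (\ref{sh}), at finite times and uniformly in the system size. We know of no earlier bound of this kind for (\ref{sh}), even in equilibrium. We use Mermin's idea of integrating by parts along a slowly varying translation \cite{mermin}. The departure from equilibrium is controlled by the entropy production, as in \cite{holley,gpv}. The resulting inequality compares two neighboring scales, and we iterate it as in Widman's hole-filling method \cite{widman}.

\section{Analytical Results}

We work in a periodic square of side $N\ge1$. The initial state is any random square-integrable function independent of the noise, and $\av{\cdot}$ is the average over both. Write $\psi=\sum_k\psi_ke^{ik\cdot x}$ and $S(k,t)=N^2\av{|\psi_k(t)|^2}$. The quantity we estimate is the weight of a ring,
$$
W(\delta,t)=\frac1{N^2}\sum_{||k|-k_0|\le\delta}S(k,t).
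$$
In a large system this is $\int_{k_0-\delta}^{k_0+\delta}S\,k\,dk/2\pi$. The scaling form (\ref{scaling}), even if it holds only near the center of the peak, therefore implies
\begin{equation}\label{weight}
W(1/L(t),t)\ge w\quad\mbox{for a constant }w>0 .
\end{equation}

\begin{theorem}
Fix real $\epsilon,g$ and $F_0>0$. There are $C,c>0$, depending only on these numbers, with the following property. For every $0<F\le F_0$, every $N$ and every initial state, there is a nonincreasing function $h:[2,\infty)\to[0,C]$ such that
\begin{equation}\label{main}
W(\delta,t)\le C\Big(\delta+\frac1N+p(t)\Big)^{cF},\qquad p(t)=h(t-1)-h(t),
\end{equation}
for all $t\ge3$, $\delta>0$ and $k_0\in[1/2,2]$.
\end{theorem}

The function $h$, constructed in part B, is the excess free energy per unit area. Since it is bounded and monotone, $p(t)\to0$ and $\int_3^\infty p\,dt\le C$. For an infinite system we define $W$ as the lower limit along any sequence $N\to\infty$. By Helly's theorem the functions $h$ converge pointwise along a subsequence, so (\ref{main}) holds there without the term $1/N$. Three consequences follow, and in each of them $k_0$ may depend on time.

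First, in an infinite system
\begin{equation}\label{late}
\limsup_{t\to\infty}W(\delta,t)\le C\delta^{cF}.
\end{equation}
If (\ref{weight}) holds at all late times, then
\begin{equation}\label{Lstar}
\limsup_{t\to\infty}L(t)\le L_*=(C/w)^{1/(cF)} .
\end{equation}

Second, the breakdown cannot be postponed. Let $N\ge4L_*$. At any time $t\ge3$ when (\ref{weight}) holds with $L\ge4L_*$, the theorem gives $p(t)\ge1/(2L_*)$. The total duration of all such times is thus at most $2CL_*$.

Third, suppose that in an infinite system the peak has width $t^{-\phi_L}$ and height $t^{\phi_S}$, in the sense that $W(t^{-\phi_L},t)\ge t^{\phi_S-\phi_L-o(1)}$, with $0<\phi_L\le1$. There are arbitrarily late times with $p(t)\le1/t$, and so
\begin{equation}\label{exps}
\phi_S\le(1-cF)\,\phi_L .
\end{equation}
In particular, $\phi_S=\phi_L=1/4$ is impossible as an asymptotic law.

We now prove the theorem. Put $T=F/2$ and
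$$
K=(1+\Delta)^2+1,\qquad U(\psi)=\tfrac14\psi^4-\tfrac g3\psi^3-\tfrac{1+\epsilon}2\psi^2 .
$$
Then (\ref{sh}) reads $\partial_t\psi=-H_\psi+\eta$, with $H=\frac12(\psi,K\psi)+\int U(\psi)$. Here $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$ of the box, and a subscript $\psi$ denotes the functional derivative. Shifting the initial state by a uniformly random vector does not change $S$, so we assume that the law of $\psi$ is translation invariant.

The constants $C,c,C_n$ may change from line to line, but never depend on $N$, $F$, $t$, $k_0$, the initial state or the length $\ell$ below. We regard functions as periodic on the plane, and write $[\varphi]_x$ for the H\"older norm $C^{3/4}$ of $\varphi$ on the unit disc $B_x$ about $x$. We call $\Phi>0$ \emph{tempered} if $\Phi(y)\le(1+|x-y|)^j\Phi(x)$ for a fixed number $j$. Products of tempered functions are tempered. A tempered bound is preserved, up to a constant, by convolution with a rapidly decreasing kernel. For $1\le\ell\le N$ we use the tempered weight
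$$
\omega(x)=(1+|x|_N/\ell)^{-3},\qquad \int\omega\le C\ell^2 ,
$$
where $|x|_N$ is the distance to the origin in the periodic box.

\bigskip\noindent{\bf A. Size of the order parameter.}

\medskip
The cubic damping bounds $\psi$ in terms of the recent noise alone. This is familiar for $\phi^4$ dynamics \cite{mw}. We need the following local version.

\begin{lemma}
For each $t\ge1$ there is a tempered random function $X\ge1$ with $[\psi(t)]_x\le X(x)$ such that, for every $n$,
$$
\av{X(x)^n}\le C_n,\qquad {\rm Prob}\Big(\int\omega X^4>C\ell^2\Big)\le C_n\ell^{-n}.
$$
\end{lemma}

\noindent{\it Proof.}
For $\tau\le1$ the kernel $\Gamma_\tau$ of $e^{-\tau K}$ on the plane satisfies, by rescaling its Fourier integral,
\begin{equation}\label{kernel}
|\nabla^j\Gamma_\tau(y)|\le C_{j,n}\,\tau^{-(2+j)/4}(1+|y|\tau^{-1/4})^{-n}.
\end{equation}
Let $z$ solve $\partial_sz=-Kz+\eta$ with $z(t-1)=0$. It is Gaussian with bounded variance. The variance of its increments is at most $C_\alpha(|x-x'|+|s-s'|^{1/4})^{2\alpha}$ for every $\alpha<1$. By Kolmogorov's criterion, all moments of
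$$
\zeta(x)=1+\sup_{t-1\le s\le t}[z(s)]_x
$$
are bounded uniformly.

The remainder $v=\psi-z$ obeys $\partial_sv=-Kv-U'(v+z)$. Fix $x$, and let $\vartheta(y)=\exp(-\sqrt{1+|x-y|^2})$ and $Z(x)=\int\vartheta\zeta^6$. Integrals containing $\vartheta$ run over the plane. The derivatives of $\vartheta$ are bounded by multiples of $\vartheta$, so integration by parts gives
$$
\int\vartheta vKv\ge\frac12\int\vartheta(\Delta v)^2-C\int\vartheta v^2 .
$$
Also $vU'(v+z)\ge\frac12v^4-C(1+z^4)$. With the Schwarz inequality these give
\begin{equation}\label{energy}
\frac d{ds}\int\vartheta v^2+\int\vartheta(\Delta v)^2+c\Big(\int\vartheta v^2\Big)^2\le CZ(x).
\end{equation}
Hence $\int\vartheta v^2\le CZ^{1/2}+C/(s-t+1)$, whatever the value at time $t-1$. For $s\in[t-\frac12,t]$ this is at most $CZ^{1/2}$. Integrating (\ref{energy}) over this interval gives $\int\|v\|^2_{H^2(B_x)}ds\le CZ$. The Gagliardo-Nirenberg inequality $\|v\|_{L^6}^6\le C\|v\|_{L^2}^4\|v\|_{H^2}^2$ on $B_x$ now yields
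$$
\int_{t-1/2}^t\|U'(\psi)\|^2_{L^2(B_x)}\,ds\le CZ(x)^2 .
$$
From (\ref{kernel}) we have
$$
[e^{-\tau K}\varphi]_x\le C\tau^{-7/16}\int_{\mathbb R^2}(1+|x-y|)^{-6}\|\varphi\|_{L^2(B_y)}\,dy ,
$$
and $\tau^{-7/16}$ is square integrable. Duhamel's formula for $v$ on $[t-\frac12,t]$ therefore gives $[\psi(t)]_x\le X(x)$, with
$$
X(x)=C\int_{\mathbb R^2}(1+|x-y|)^{-6}\zeta(y)^6\,dy .
$$
This function is tempered and has bounded moments.

By Jensen's inequality $\int\omega X^4\le C\int\omega\zeta^{24}$, and the mean of the last integral is at most $C\ell^2$. To bound its fluctuation we may assume $\ell\ge100$. Put $r=\sqrt\ell$, and recompute each $\zeta(x)$ with the noise switched off beyond distance $r$ from $x$. By (\ref{kernel}), the removed part of $z$ is smaller on $B_x$ than any power of $1/r$, in every moment. The integral thus changes by $O(1)$ in every $L^n$ norm.

Cut the box into squares of side between $2r$ and $4r$, with an even number per row. Sort them into four classes by the parity of row and column. The squares of one class now make independent contributions. For independent centered variables and $n\ge2$, the Marcinkiewicz-Zygmund inequality gives $\|\sum\xi_i\|_{L^n}^2\le C_n\sum\|\xi_i\|^2_{L^n}$. So the squared $L^n$ norm of the fluctuation is at most
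$$
C_n\sum_{\rm squares}\Big(\int_{\rm square}\omega\Big)^2\le C_nr^2\ell^2=C_n\ell^3 .
$$
A fluctuation of size $\ell^2$ has probability at most $C_n\ell^{-n/2}$, and $n$ is arbitrary. \hfill$\Box$

\bigskip\noindent{\bf B. Release of free energy.}

\medskip
In equilibrium one can integrate by parts against $e^{-H/T}$. After a quench the same formula holds up to an error of order $\sqrt p$.

\begin{lemma}
There is a nonincreasing $h:[2,\infty)\to[0,C]$ with the following property at every $t\ge3$. Let $B$ be a real linear operator with zero trace that involves only finitely many Fourier modes. Let $O(\psi)$ be a continuous polynomial on the Sobolev space $H^{2/3}$. Then, with $p=h(t-1)-h(t)$,
\begin{equation}\label{ibp}
\big|\av{O\,(H_\psi,B\psi)}-T\av{(O_\psi,B\psi)}\big|
\le C\sqrt p\int\av{O^2\,(B\psi)(x)^2}^{1/2}dx .
\end{equation}
\end{lemma}

\noindent{\it Proof.}
Truncate the equation to the modes $|k|\le\nu$, starting at time $1$ from the projection of $\psi(1)$. This is a finite-dimensional Langevin equation with equilibrium density $\pi\propto e^{-H/T}$. The Hessian of $H$ is at least $-\gamma$, where $\gamma=1+|\epsilon|+g^2/3$. Let $\rho_s$ be the density at time $s$, and define
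$$
{\cal F}(s)=T\int\rho_s\log(\rho_s/\pi),\qquad b=-H_\psi-T(\log\rho_s)_\psi .
$$
The bound on the Hessian implies two inequalities that do not depend on the dimension. With $c_\gamma=(1-e^{-2\gamma})/2\gamma$,
\begin{equation}\label{bgl}
{\cal F}(s+1)\le\frac{{\rm dist}(\rho_s,\pi)^2}{4c_\gamma},\qquad
c_\gamma\av{\|b\|^2}_{s+1}\le{\cal F}(s)-{\cal F}(s+1).
\end{equation}
Here dist is the quadratic Wasserstein distance. The first is the entropy-cost inequality (\cite{bobkov}, Lemma 4.2; see also \cite{rw}). The second is the reverse local logarithmic Sobolev inequality (\cite{bakry}, Theorem 5.5.2), integrated against $\pi$.

Repeat the derivation of (\ref{energy}) over the box with weight $1$, and average. The quantity $y=N^{-2}\av{\|v\|^2}$ then obeys $y'+cy^2\le C$, also for the truncated equation. Starting from $\pi$, this shows that $\av{\|\psi\|^2}_\pi\le CN^2$. Lemma 1 gives the same bound for $\psi(1)$. Thus ${\rm dist}(\rho_1,\pi)^2\le CN^2$, and $h_\nu={\cal F}/N^2$ is nonincreasing on $[2,\infty)$ with values in $[0,C]$. We let $h$ be its pointwise limit along a subsequence $\nu\to\infty$, which exists by Helly's theorem.

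Take first for $O$ a smooth, compactly supported function of finitely many modes, including those involved in $B$. The vector field $O\,B\psi$ has divergence $(O_\psi,B\psi)$. In the truncated system, integration by parts gives
$$
\av{O\,(H_\psi,B\psi)}-T\av{(O_\psi,B\psi)}=-\av{O\,(b,B\psi)} .
$$
By translation invariance and (\ref{bgl}), $\av{b(x)^2}\le[h_\nu(t-1)-h_\nu(t)]/c_\gamma$ at every point $x$. The Schwarz inequality at each point gives (\ref{ibp}) with $h_\nu$ in place of $h$.

At fixed $N$, the truncated solutions converge to $\psi(t)$ in $L^2$ in probability, as in the usual Galerkin construction. The argument of part A with weight $1$ bounds all moments of their $H^{3/4}$ norms, uniformly in $\nu$. They therefore converge in $H^{2/3}\subset L^6$ with all moments, and we may let $\nu\to\infty$. Finally, we approximate a polynomial $O$ by projecting its argument onto finitely many modes and cutting it off at large norm. Lemma 1 and dominated convergence give (\ref{ibp}). \hfill$\Box$

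\bigskip\noindent{\bf C. A slowly varying translation.}

\medskip
Fix $t\ge3$ and $32\le\ell\le N/100$. Let $0\le\chi\le1$ be a smooth radial function, equal to $1$ on $|q|\le4$ and to $0$ on $|q|\ge5$. Define a displacement field $u$ by its Fourier coefficients
$$
u_q=i\,\ell^3N^{-2}\,q^\perp\chi(\ell q),\qquad q^\perp=(-q_2,q_1).
$$
It is real and divergence free. By Poisson summation it is the periodization of a fixed Schwartz function of $x/\ell$, so $|\nabla^ju|\le C_j\ell^{-j}\omega$.

The antisymmetric operator $D=u\cdot\nabla$ generates a deformation that preserves $\int U(\psi)$. However, $\psi$ is too rough for the change in $(\psi,K\psi)$ to be finite. We use instead
$$
A=\tfrac12(D+K^{-1}DK)=D+R,\qquad R=\tfrac12K^{-1}Q,\quad Q=[D,K].
$$
Since $KA$ is antisymmetric, $A$ preserves the quadratic part of the energy exactly. The rest changes at the rate
$$
M=(U'(\psi),A\psi)=(U'(\psi),R\psi).
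$$
For any observable we write $\dot O=(O_\psi,A\psi)$ for its derivative along this deformation. The first statement below says that the second variation of the energy does not grow with $\ell$. This is where two dimensions are essential.

\begin{lemma}
{\rm (a)} $|\dot M|\le C\ell^{-2}\int\omega X^4$.

{\rm (b)} Let $O$ be as in Lemma 2, with $[O_\psi]_x\le\Phi(x)$ for a tempered random $\Phi$. Suppose that every $L^n$ norm of the random variables $O$ and $\Phi(x)$ is at most $C_n\ell^{m}$. Then
\begin{equation}\label{ward}
|\av{OM}-T\av{\dot O}|\le C\ell^{m+2}p^{1/18}.
\end{equation}
\end{lemma}

\noindent{\it Proof.}
Both $Q$ and $[Q,D]$ are differential operators of order at most four. Each coefficient of $Q$ contains at least one derivative of $u$. Each coefficient of $[Q,D]$ is quadratic in $u$ and contains at least two derivatives. These coefficients and their derivatives are therefore bounded by $C\omega/\ell$ and $C\omega/\ell^2$, respectively.

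For $|\alpha|\le4$, the multiplier $K^{-1}\partial^\alpha$ has a smooth symbol of order zero. It is bounded on $C^s$ for $0<s<1$, and its kernel decreases rapidly away from the origin (\cite{stein}, Chapter VI). So it preserves tempered bounds on local H\"older norms. Writing the differential operators in divergence form, we obtain
\begin{equation}\label{R}
[R\psi]_x\le C\ell^{-1}\omega X,\qquad
[R^2\psi]_x+\big[K^{-1}[Q,D]\psi\big]_x\le C\ell^{-2}\omega X .
\end{equation}
The adjoint $R^*=\frac12QK^{-1}$ obeys the same estimate as $R$.

If the local $C^{5/8}$ norms of $\varphi_1,\varphi_2$ are bounded by tempered functions $\Phi_1,\Phi_2$, then
\begin{equation}\label{pair}
|(\varphi_1,A\varphi_2)|\le C\int\omega\,\Phi_1\Phi_2 .
\end{equation}
For the term $R$ this follows as above. For $D$, use a partition of unity at unit scale, the local inclusion $C^{5/8}\subset H^{1/2}$, and the fact that $\nabla$ maps $H^{1/2}$ to its dual. This gives a meaning to the pairings with $A\psi$. It also allows us to check identities on smooth $\psi$ and extend them by continuity.

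For smooth $\psi$ we have $(U''D\psi,R\psi)=(DU',R\psi)=-(U',DR\psi)$. Also $[K^{-1},D]=K^{-1}QK^{-1}$, which gives $[R,D]=\frac12K^{-1}[Q,D]+2R^2$. Therefore
\begin{align*}
\dot M&=(U''A\psi,R\psi)+(U',RA\psi)\\
&=(U''R\psi,R\psi)+\big(U',\,3R^2\psi+\tfrac12K^{-1}[Q,D]\psi\big),
\end{align*}
and (a) follows from (\ref{R}).

For (b), let $J$ be the multiplier $\chi(k/\Lambda)$ with $\Lambda\ge1$, and take $B=JAJ$ in Lemma 2. Its trace vanishes because $u_0=0$. Furthermore
$$
(K\psi,B\psi)=(J\psi,KAJ\psi)=0,\qquad |B\psi|\le C\Lambda\,\omega X .
$$
The right side of (\ref{ibp}) is thus at most $C\ell^{m+2}\Lambda\sqrt p$. To replace $B$ by $A$ on the left, write
$$
(\varphi,(A-B)\psi)=((1-J)\varphi,A\psi)+(J\varphi,A(1-J)\psi).
$$
The operator $1-J$ gains a factor $\Lambda^{-1/8}$ from local $C^{3/4}$ norms to local $C^{5/8}$ norms. Applying (\ref{pair}) with $\varphi=U'(\psi)$ and with $\varphi=O_\psi$, we find
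$$
|\av{OM}-T\av{\dot O}|\le C\ell^{m+2}\big(\Lambda\sqrt p+\Lambda^{-1/8}\big).
$$
Choose $\Lambda=\max(1,p^{-4/9})$, or let $\Lambda\to\infty$ if $p=0$. \hfill$\Box$

\bigskip\noindent{\bf D. Weights of neighboring rings.}

\medskip
Put $W_-=W(1/\ell,t)$ and $W_+=W(8/\ell,t)$. We show that the shell between these two rings holds a definite fraction of the weight.

\begin{lemma}
There is a number $m$ such that, for $32\le\ell\le N/100$,
\begin{equation}\label{step}
W_+-W_-\ge cF\,W_+-{\cal E},\qquad {\cal E}=\ell^{-2}+\ell^mp^{1/18}.
\end{equation}
\end{lemma}

\noindent{\it Proof.}
Let $d=\ell\,||k|-k_0|$. Choose two fixed smooth functions of $d$ with values in $[0,1]$. The first, $\mu_1$, equals $1$ for $d\le1$ and vanishes for $d\ge2$. The second, $\mu_2$, equals $1$ for $2\le d\le6$ and vanishes outside $1<d<7$. Let $P_1,P_2$ be the corresponding Fourier multipliers, and define
$$
Y=(P_1\psi,DP_2\psi),\qquad G=\int\omega\,(P_1\psi)^2 .
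$$

We shall apply Lemma 3(b) to $O=Y$ and $O=GM$. To check its hypotheses, note that the kernels of $P_1,P_2$ on the plane, and their derivatives, are bounded by $C_n(1+|x|/\ell)^{-n}$. These operators thus multiply a tempered bound by a fixed power of $\ell$. The gradients are
\begin{gather*}
Y_\psi=(P_1DP_2-P_2DP_1)\psi,\qquad G_\psi=2P_1(\omega P_1\psi),\\
M_\psi=U''(\psi)R\psi+R^*U'(\psi).
\end{gather*}
In both cases we can take for $\Phi$ a fixed power of $\ell$ times $C(1+G+|M|)X^3$. Lemma 1 supplies the moments, and this fixes $m$. The error in (\ref{ward}) is then at most $C\ell^2{\cal E}$.

\medskip\noindent{\it The mean of $\dot Y$.}
Let $q=k'-k$, and let $\lambda(k)=(1-k^2)^2+1$ be the symbol of $K$. In the Fourier basis $D_{k'k}=-\overline{D_{kk'}}$, and
$$
|D_{kk'}|^2=\frac{\ell^6}{N^4}(q^\perp\!\cdot k)^2\chi(\ell q)^2,\qquad
A_{kk'}=a_{kk'}D_{kk'},\qquad a_{kk'}=\frac{\lambda(k)+\lambda(k')}{2\lambda(k)} .
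$$
For the bounded wave vectors that occur, $\frac12\le a_{kk'}\le C$. The sum of $|D_{kk'}|^2$ over either index is at most $C\ell^2/N^2$. By translation invariance $\av{\psi_k\overline{\psi_{k'}}}=0$ for $k\ne k'$. Hence
\begin{align}
\av{\dot Y}&=\av{(P_1A\psi,DP_2\psi)+(P_1\psi,DP_2A\psi)}\nonumber\\
&=\sum_{k,k'}\mu_1(k)\mu_2(k')|D_{kk'}|^2\big[a_{kk'}S(k')-a_{k'k}S(k)\big].\label{sum}
\end{align}
The terms with $S(k')$ involve only the shell, and add up to at most $C\ell^2(W_+-W_-)$.

Now take $k$ with $d(k)\le1$. Consider those $q$ for which $\ell q$ has a component in $[3,3.5]$ along $k$ and a component in $[1,1.5]$ along $k^\perp$. Since $N\ge100\ell$, there are at least $cN^2/\ell^2$ of them. For each one, $|\ell q|\le4$ and $2\le d(k')\le5$, so $\mu_2(k')=1$ and $|D_{kk'}|^2\ge c\ell^4/N^4$. Keeping only these among the negative terms of (\ref{sum}), we get
\begin{equation}\label{Ydot}
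-\av{\dot Y}\ge c\ell^2W_--C\ell^2(W_+-W_-).
\end{equation}
The operator $P_1A$ involves only modes with $d\le7$, so the same formulas give
\begin{equation}\label{quad}
\av G+\av{\|P_1A\psi\|^2}\le C\ell^2W_+ ,\qquad
\Big\langle\int\omega|\nabla P_2\psi|^2\Big\rangle\le C\ell^2(W_+-W_-).
\end{equation}

\medskip\noindent{\it The fluctuation of $M$.}
We estimate it with the weight $G$, which keeps the bound proportional to $W_+$. Equation (\ref{ward}) with $O=GM$ gives
$$
\av{GM^2}\le T\av{\dot GM}+T\av{G\dot M}+C\ell^2{\cal E}.
$$
Since $|\dot G|\le2G^{1/2}\|P_1A\psi\|$, we have
$$
T|\dot GM|\le\tfrac12GM^2+2T^2\|P_1A\psi\|^2 .
$$
By Lemmas 1 and 3(a), $|\dot M|\le C$ outside an event whose probability is smaller than any power of $1/\ell$. As $\av{G^2\dot M^2}$ is bounded by a fixed power of $\ell$, it follows that $\av{G|\dot M|}\le C\av G+C$. Using (\ref{quad}) and $T\le F_0/2$, we conclude that
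\begin{equation}\label{GM}
\av{GM^2}\le C\ell^2(TW_++{\cal E}).
\end{equation}

\medskip\noindent{\it Comparison.}
Because $|u|\le C\omega$, we have $Y^2\le CG\int\omega|\nabla P_2\psi|^2$. The Schwarz inequality with (\ref{quad}) and (\ref{GM}) gives
$$
|\av{YM}|\le C\ell^2(TW_++{\cal E})^{1/2}(W_+-W_-)^{1/2}.
$$
Equation (\ref{ward}) with $O=Y$ gives $-T\av{\dot Y}\le|\av{YM}|+C\ell^2{\cal E}$. Insert (\ref{Ydot}), divide by $c\ell^2$, and add $T(W_+-W_-)$ to both sides. The result is
$$
TW_+\le C(W_+-W_-)+C(TW_++{\cal E})^{1/2}(W_+-W_-)^{1/2}+C{\cal E}.
$$
The middle term is at most $\frac12(TW_++{\cal E})+C(W_+-W_-)$. Thus $TW_+\le C(W_+-W_-+{\cal E})$, which is (\ref{step}). \hfill$\Box$

\medskip\noindent{\it Proof of Theorem 1.}
Put $\sigma=\delta+1/N+p$ and $a=1/(18(m+2))$. Since $W\le\av{\psi(x)^2}\le C$ and $F\le F_0$, we may assume that $\sigma$ is below any fixed small constant.

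Let $\ell_j=32\cdot8^j$, and let $n$ be the last index with $\ell_n\le\sigma^{-a}$. For $j\le n$ we then have $\ell_j\le N/100$ and $\ell_j^mp^{1/18}\le\ell_j^{-2}$. Write $W_j=W(1/\ell_j,t)$ and $\theta=cF$, decreasing the constant in (\ref{step}) so that $\theta\le1/2$. Lemma 4 gives
$$
W_j\le(1-\theta)W_{j-1}+2\ell_j^{-2},\qquad 1\le j\le n .
$$
Therefore
$$
W_n\le(1-\theta)^n\Big(W_0+2\sum_{j\ge1}2^j\ell_j^{-2}\Big)\le Ce^{-\theta n}.
$$
Finally, $\delta\le1/\ell_n$ and $n\ge a\log_8(1/\sigma)-3$. Hence $W(\delta,t)\le C\sigma^{a\theta/\log8}$, which is (\ref{main}). \hfill$\Box$

\section{Conclusion}

We have shown that dynamical scaling of the structure factor is a transient in the noisy 2D Swift-Hohenberg equation. Once the release of free energy has slowed down, each reduction of the ring width by a factor of eight loses at least a fraction of order $F$ of the remaining weight, up to the errors in (\ref{step}). The scaling form requires this weight to stay fixed. The conclusion holds at every quench depth and every nonzero noise, including the values of \cite{evg,hsg}. It also excludes a sharp ring, and hence long-range stripe order, in the final state.

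The theorem concerns the continuum equation, and we have not evaluated its constants. It does not conflict with an effective exponent $1/4$ over the simulated range of times. It allows orientational domains to keep growing, and it allows a peak that keeps narrowing while losing its weight. For hexagons, harmonic elasticity suggests that an exponent proportional to $F$ in (\ref{late}) is the true behavior. For stripes, the theory of \cite{tn} suggests saturation well before the length (\ref{Lstar}). We have proved neither of these expectations. Our argument does not determine the noiseless exponents, or those of the energy and the domain wall length.

\end{document}
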